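\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\net}{\operatorname{net}}
\newcommand{\Alt}{\operatorname{Alt}}

\title[Seas of wires and of polyominoes]{Seas of wires and of polyominoes:\\ an exact criterion for soficness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a $\Z^d$ subshift, $d\geq 2$, elastic if its elements are drawings of
graphs and its constraint depends only on the graph, not on how the edges are
routed. We determine exactly which elastic shifts are sofic. They are those
whose finite graphs can be recognized by colorings with finitely many colors,
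subject to rules at the nodes and edges and to upper bounds on how often each
node rule is used. We then decide, for every $S\subseteq\Nat$ and every $d\geq2$,
whether the seas of polyominoes with sizes from $S$ form a sofic shift. In the
plane they do if and only if $S$ is eventually periodic. In higher dimensions
they do if and only if $S$ differs by a finite set from the set of multiples of
a nonempty finite set.
\end{abstract}

\maketitle

A one-dimensional subshift is sofic exactly when its language is regular. In
two or more dimensions nothing comparable is known. On one side there are
constructions which hide a Turing computation in a tiling \cite{as, drs}. By
this method Westrick \cite{westrick} showed that seas of squares with sizes
from any $\Pi^0_1$ set form a sofic shift, and Callard, Guillon, Paviet Salomon
and Vanier \cite{cgpv} have recently distilled from it a general sufficient
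condition. On the other side there are arguments which compare the information
inside a region with the capacity of its boundary \cite{dr, km, pavlov}.
Westrick pointed out that the true extent of this obstruction had not been
determined, and the necessary conditions still do not meet the sufficient
ones; see \cite{cgpv}.

In this paper we make them meet for all shifts whose constraint concerns only
what is connected to what. Constraints of this kind have so far been studied
one at a time. Examples are acyclicity \cite{kari}, connectedness
\cite{reinhardt}, and the parity of connected components \cite{gm}.

Fix $d\geq 2$ and a finite set of \emph{node types}, each with a numbered list
of at most $2d$ \emph{ports}. A \emph{network} is a set of nodes, each of some
type, together with a partial matching of their ports. Matched pairs are
\emph{edges}, and unmatched ports are \emph{loose}. A \emph{diagram} is a
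configuration on $\Z^d$ made of nodes and wires on a blank background, where
wires may cross if $d=2$. A diagram $x$ has a network $\net(x)$, in which two
ports are matched if a wire joins them. Details are in
Section~\ref{sec:prelim}.

\begin{defn}
A subshift $X$ of diagrams is \emph{elastic} if the membership of a diagram $x$
in $X$ depends only on the isomorphism type of $\net(x)$. We write $\cP(X)$ for
the class of finite networks of diagrams in $X$.
\end{defn}

Every class of finite networks that is closed under deleting nodes and edges
is $\cP(X)$ for exactly one elastic shift $X$. There is an obvious way for such
a shift to be sofic, which is to write a certificate along the wires.

\begin{defn}
A \emph{template} consists of a finite set of colors, a symmetric relation of
\emph{compatibility} on the colors, and a \emph{quota} in
$\{0,1,2,\dots,\infty\}$ for each star. Here a \emph{star} is a node type with a
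color on each port. The template \emph{accepts} a network if the ports can be
colored so that matched ports are compatible and no star occurs more often than
its quota. A class of finite networks is \emph{checkable} if there are finitely
many templates such that the class consists of the finite networks accepted by
at least one of them.
\end{defn}

A tiling has far more at its disposal than a template. It can use the empty
space, it can run computations of unbounded length, and it can spread the cost
of a check over many wires. Our main theorem says that none of this ever helps.

\begin{thm}\label{thm:1}
An elastic shift $X$ is sofic if and only if $\cP(X)$ is checkable.
\end{thm}

No computability hypothesis is made on $X$. Since the criterion does not
mention the lattice, it gives the same answer in every dimension in which the
node types fit. Templates are a variant of the graph acceptors of Thomas
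\cite{thomas}, and without quotas they correspond to the constant-size locally
checkable proofs of distributed computing \cite{gs}. For wires which spell out
words, Theorem~\ref{thm:1} returns the one-dimensional criterion: the shift is
sofic if and only if the language is regular.

The theorem also reaches shifts which are not elastic. A \emph{cluster} of a
configuration in $\{0,1\}^{\Z^d}$ is a nearest-neighbor connected component of
its $1$s, and the \emph{size} of a cluster is its number of cells.

\begin{defn}
For $S\subseteq\Nat=\{1,2,\dots\}$, the \emph{$S$-polyomino shift} on $\Z^d$
consists of the configurations in which every finite cluster has its size in
$S$. Infinite clusters are unrestricted.
\end{defn}

Like the $S$-square shifts of \cite{westrick}, these are multidimensional
analogs of the $S$-gap shifts. The even shift is sofic in every dimension. The
planar odd shift is sofic too, a result usually credited to Cassaigne. Gladkov
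and Mitrofanov \cite{gm} have just proved that the odd shift is not sofic for
$d\geq3$. We settle all cases.

\begin{thm}\label{thm:2}
Let $S\subseteq\Nat$.
\begin{enumerate}
\item The $S$-polyomino shift on $\Z^2$ is sofic if and only if $S$ is
eventually periodic.
\item For $d\geq 3$, the $S$-polyomino shift on $\Z^d$ is sofic if and only if
$S$ differs by a finite set from $p_1\Nat\cup\dots\cup p_k\Nat$ for some
$k\geq1$ and $p_1,\dots,p_k\in\Nat$.
\end{enumerate}
\end{thm}

So the freedom to use an arbitrary $\Pi^0_1$ set in \cite{westrick} depends on
the rigid shape of the squares. We will see that the same is true of the
soficness of the distinct-square shift, also proved there.

The proof of Theorem~\ref{thm:1} starts from the observation, used by Kari and
Moore \cite{kari}, that a box can permute $n$ wires in more ways than its
boundary can record. We send every set of $n$ edges of a network through many
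such boxes. Whatever tiling is chosen, the boxes can then be rewired so as to
realize a whole group of permutations of the edges. The idea of obtaining a
group from permutation gadgets in series appears in Schwentick's proof
\cite{schwentick} that connectivity is not in monadic NP. A classical argument
of Bochert shows that our group contains the alternating groups on a bounded
number of blocks, and the blocks become the colors of a template. What is new is
that the counting argument produces a certificate, and hence an exact criterion,
where before it excluded particular examples.

We do not characterize soficness for arbitrary shifts. Also, the crossings
allowed when $d=2$ are needed for Theorem~\ref{thm:1}, and the planar part of
Theorem~\ref{thm:2} has a separate proof.

Section~\ref{sec:prelim} contains definitions and two basic lemmas. In
Section~\ref{sec:easy} we show that checkable classes give sofic shifts, and in
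Section~\ref{sec:main} we prove the converse. Section~\ref{sec:consequences}
draws some consequences, and Section~\ref{sec:poly} proves Theorem~\ref{thm:2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

We view $\Z^d$ as a grid of unit cubes, called cells. A \emph{box} is a product
of $d$ finite intervals. A subshift is \emph{sofic} if it is the letter-by-letter
image of a shift of finite type (SFT). After recoding, the SFT can be taken to be
the set of tilings by a finite set of cubes with colored faces, in which adjacent
faces must have the same color. We use the standard facts that soficness is
preserved by finite unions, finite intersections, and images and preimages under
block maps, and that for each $q$ the shift with at most $q$ marked cells is
sofic.

In a diagram, each cell is blank, or holds a strand joining two of its faces, or
holds a node whose ports are attached to distinct faces. If $d=2$, a cell may
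also hold a horizontal and a vertical strand which cross. Each face must be used
by both of its cells or by neither, so the diagrams form an SFT. The strands
link up into \emph{wires}. Two ports attached to the same face are joined by a
wire of length zero. A port whose wire runs to infinity is loose in $\net(x)$,
and wires which meet no node play no part in $\net(x)$. A \emph{drawing} of a
network $G$ is a diagram with network $G$ in which every wire meets a node.

A \emph{piece} of a network is obtained by keeping finitely many nodes and any
subset of the edges among them. A template which accepts a network accepts all
its pieces.

\subsection{Exchanging patterns}

The following form of the pigeonhole argument is the only way in which we use
the assumption that a shift is sofic.

\begin{lemma}\label{lem:exchange}
For every sofic shift $X$ there is a constant $\kappa$ with the following
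property. Let $B$ be a box with $b$ exterior faces, and let $F$ be a linearly
ordered set of more than $\kappa^b$ patterns on $B$. Then some $u\in F$ is
\emph{exchangeable}, in this sense. Whenever $x\in X$ shows $u$ on disjoint
translates $B_1,\dots,B_L$ of $B$, there are $u_1,\dots,u_L\in F$, all larger
than $u$, such that for every $I\subseteq\{1,\dots,L\}$, replacing $u$ by $u_t$
on $B_t$ for all $t\in I$ gives an element of $X$.
\end{lemma}

\begin{proof}
Let $X$ be the image of the tilings by a set of cubes with $\kappa$ colors. Say
that a coloring of the exterior faces of $B$ \emph{admits} a pattern if it
extends to a tiling of $B$ whose image is that pattern. For each coloring which
admits some member of $F$, discard the largest such member. At most $\kappa^b$
members are discarded. Let $u$ be one that remains.

Given $x$, fix a tiling of $\Z^d$ with image $x$. The coloring it puts on the
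exterior faces of $B_t$ admits $u$, so it admits some $u_t>u$. Retiling $B_t$
accordingly changes no exterior color, so we may do this for any set of indices
$t$ and still have a tiling.
\end{proof}

\subsection{Drawing networks}

We will route wires freely, as follows. Suppose we are given finitely many
patterns of diagrams on boxes, and a partial matching of the wire ends on their
boundaries. Then the boxes can be placed in a diagram, with no other nodes, so
that matched ends are joined by wires outside the boxes and unmatched ends run
to infinity along eventually straight wires. To do this, spread apart the ends
of each box, put the boxes far from one another, and follow a large dilate of a
system of polygonal arcs in general position. Such arcs are disjoint if
$d\geq3$, and meet only in crossings if $d=2$. In particular, every finite
network has a drawing.

\begin{lemma}\label{lem:elastic}
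Let $X$ be elastic. Then $\cP(X)$ is closed under taking pieces, and a diagram
$x$ is in $X$ if and only if every piece of $\net(x)$ is in $\cP(X)$.
\end{lemma}

\begin{proof}
For a box $Q$, let $x_Q$ be the diagram which agrees with $x$ on $Q$, continues
each wire leaving $Q$ by a straight ray, and is otherwise blank. Then
$\net(x_Q)$ is a piece of $\net(x)$, and every piece of $\net(x)$ is a piece of
some $\net(x_Q)$.

Cutting a diagram along a hyperplane and inserting a slab of straight strands
does not change its network. If we do this along the $2d$ hyperplanes bounding
$Q$, with thicker and thicker slabs, the resulting diagrams converge to $x_Q$.
Also $x_Q\to x$ as $Q$ increases to $\Z^d$. Since $X$ is closed, it follows that
$x\in X$ if and only if $\net(x_Q)\in\cP(X)$ for all $Q$.

It remains to show that a piece $P$ of a network $G\in\cP(X)$ is in $\cP(X)$.
Draw $P$, and take a box $Q$ outside which the drawing consists of straight rays.
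Extend the pattern on $Q$ to a drawing $x$ of $G$. Then $x\in X$ and
$\net(x_Q)=P$.
\end{proof}

Conversely, let $\cP$ be any class of finite networks closed under isomorphism
and pieces. The diagrams $x$ for which every piece of $\net(x)$ is in $\cP$ form
a subshift, because each piece is visible in a finite window. We call this
elastic shift $X_\cP$.

\section{Checkable classes give sofic shifts}\label{sec:easy}

\begin{prop}\label{prop:easy}
If $\cP$ is checkable, then $X_\cP$ is sofic.
\end{prop}

\begin{proof}
Let $T_1,\dots,T_k$ be templates defining $\cP$, and let $x\in X_\cP$. Any
finitely many pieces of $\net(x)$ are pieces of a single piece. So some one $T_j$
accepts all the pieces, and by compactness it accepts $\net(x)$. Thus $X_\cP$ is
the union over $j$ of the sets of diagrams whose network is accepted by $T_j$. We
show that each of these sets is sofic.

Add to $T_j$ a color $\bot$, which is compatible with every color including
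itself, and give quota $0$ to the stars which use it. On each used face of a
diagram write two compatible colors, one for each direction of travel along the
wire. Require every strand to pass both colors on unchanged. Give each port the
color which travels away from it, and require each star to respect its quota.
The quotas are finitely many sofic conditions, and the other conditions are
local.

Such a decoration shows that $T_j$ accepts the network. Conversely, an accepting
coloring gives a decoration, if we use $\bot$ for each direction of travel that
does not start at a port.
\end{proof}

\section{Extracting templates from a tiling}\label{sec:main}

We prove slightly more than the remaining direction of Theorem~\ref{thm:1}. The
shift in the next statement need not be elastic.

\begin{prop}\label{prop:main}
Let $X$ be a sofic shift of diagrams, and let $\cP$ be a class of finite networks
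such that $X$ contains every drawing of every member of $\cP$. Then $\cP$ is
contained in a checkable class, all of whose members are pieces of networks of
diagrams in $X$.
\end{prop}

If $X$ is sofic and elastic, we apply this to $\cP(X)$. By
Lemma~\ref{lem:elastic} the checkable class obtained is $\cP(X)$ itself.
Together with Proposition~\ref{prop:easy}, this proves Theorem~\ref{thm:1}.

Fix $X$ and $\cP$ as in Proposition~\ref{prop:main} for the rest of the section.

\subsection{A box that cannot be monitored}

Any permutation $\tau$ of $\{0,\dots,m-1\}$ can be wired into a rectangle with
$m$ columns and $2m$ rows. Wire $j$ enters from the left in row $2j$, runs to
column $j$, follows that column to row $2\tau(j)+1$, and leaves to the right.
Different wires use different rows and columns, so they meet only in crossings.
If $d\geq3$, we remove the crossings by running the vertical segments in a second
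layer.

Stack $m^{d-2}$ of these devices in the remaining directions, choosing the
permutation in each independently. We get a box with $O(m^{d-1})$ exterior faces,
having $n=m^{d-1}$ inputs and $n$ outputs in fixed positions. It carries a family
of
$$(m!)^{m^{d-2}}\geq (m/e)^{m^{d-1}}$$
patterns, which join the inputs to the outputs by pairwise different bijections.
Order the family in any way. For large $m$, Lemma~\ref{lem:exchange} provides an
exchangeable member.

Fix such an $m$, and hence $n$, both depending only on $X$. We call a copy of
the exchangeable pattern a \emph{station}. Number its inputs and its outputs from
$1$ to $n$, and let $\pi$ be the bijection it realizes.

\subsection{A group of rewirings}

Let $G\in\cP$ have edges indexed by $W=\{1,\dots,N\}$. Name the two ports of edge
$i$ as $s_i$ and $t_i$, in either order. For a permutation $\gamma$ of $W$, let
$G^\gamma$ be the network with the same nodes in which $s_i$ is matched with
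$t_{\gamma(i)}$ for each $i$. The \emph{support} of a permutation is the set of
points it moves.

\begin{lemma}\label{lem:group}
There is a group $\Gamma$ of permutations of $W$ such that
\begin{enumerate}
\item every $n$-element subset of $W$ contains the support of a nonidentity
element of $\Gamma$, and
\item for every $\gamma\in\Gamma$, some diagram in $X$ has network $G^\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N<n$, take the trivial group. Otherwise, let a \emph{round} be a list of
stations, one for each $n$-element set $U\subseteq W$. Concatenate
$$R=N!\,(n!)^{\binom Nn}$$
rounds into a single list. Draw $G$ as follows. Wire $i$ starts at $s_i$, visits
in the order of the list all the stations whose set contains $i$, and ends at
$t_i$. At a station for $U=\{i_1<\dots<i_n\}$, wire $i_j$ enters by input $j$,
and so leaves by output $\pi(j)$. Loose ports are sent to infinity. This drawing
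belongs to $X$.

By Lemma~\ref{lem:exchange}, each station has a replacement, realizing some
bijection $\sigma\neq\pi$, such that we may carry out any set of the replacements
and remain in $X$. After one such replacement, a path which arrives along wire
$i_j$ departs along wire $i_{\pi^{-1}\sigma(j)}$. So the replacement acts on $W$
by a nonidentity permutation with support in $U$. All the wires visit the
stations in the same order. Therefore, if we replace stations which act by
$\rho_1,\dots,\rho_k$, listed in that order, the new diagram has network
$G^\gamma$ with $\gamma=\rho_k\cdots\rho_1$.

Each round now offers a family $(\rho_U)_U$ of permutations, and there are at
most $(n!)^{\binom Nn}$ possible families. So some $N!$ rounds offer the same
one. Let $\Gamma$ be the group generated by this family. Then (1) holds. As
$\Gamma$ is finite, each of its elements is a product of generators, with no
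inverses needed. A shortest such product has distinct partial products, so it
has at most $N!$ factors. We realize it by replacing one station in each of that
many of the identical rounds. This proves (2).
\end{proof}

\subsection{Few blocks}

The next lemma is the source of a bound which does not depend on $G$. Its second
half is the argument from Bochert's theorem on primitive groups; see
\cite[Section~3.3]{dm}. We write $\Alt(B)$ for the group of even permutations with
support in $B$.

\begin{lemma}\label{lem:blocks}
Let $\Gamma$ be a group of permutations of a finite set $W$ which satisfies
condition (1) of Lemma~\ref{lem:group}. Then $W$ can be partitioned into at most
$2n-2$ blocks such that $\Alt(B)\subseteq\Gamma$ for each block $B$.
\end{lemma}

\begin{proof}
Write $a\sim b$ if $a=b$ or some $3$-cycle in $\Gamma$ moves both $a$ and $b$.
Two $3$-cycles with overlapping supports generate the alternating group on the
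union of the supports. Hence if $a,b,c$ are distinct and $a\sim b\sim c$, then
$(a\;b\;c)\in\Gamma$. It follows that $\sim$ is an equivalence relation, and that
$\Alt(B)\subseteq\Gamma$ for each class $B$.

Let $V$ contain one point of each class. No $3$-cycle in $\Gamma$ has its support
in $V$. Call a set \emph{free} if it does not contain the support of any
nonidentity element of $\Gamma$. Free sets have at most $n-1$ points. Let $A$ be a
maximal free subset of $V$. We claim that $V\setminus A$ is also free, which gives
$|V|\leq 2n-2$.

Suppose that $g\neq1$ in $\Gamma$ has its support in $V\setminus A$, and let $a$
be a point it moves. By maximality, some $h\neq1$ in $\Gamma$ has its support in
$A\cup\{a\}$, and $h$ moves $a$ because $A$ is free. The supports of $g$ and $h$
meet in exactly one point, so their commutator is a $3$-cycle. Its support is in
$V$, a contradiction.
\end{proof}

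\subsection{From blocks to templates}

Two matters remain. We have only the even permutations of each block, and
rewiring $G$ cannot produce a network larger than $G$. Both are resolved by
passing to a limit, and this is where the quotas come from.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Call a template \emph{sound} if every finite network it accepts is a piece of the
network of a diagram in $X$. Let the \emph{size} of a template be the maximum of
its number of colors and its finite quotas. Up to renaming colors, there are
finitely many templates of each size. So it suffices to find $k$ such that every
member of $\cP$ is accepted by a sound template of size at most $k$.

Suppose instead that for each $k$ there is $G_k\in\cP$ which no sound template of
size at most $k$ accepts. By Lemmas~\ref{lem:group} and~\ref{lem:blocks}, the
edges of $G_k$ can be divided into $2n-2$ numbered blocks, some perhaps empty,
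with the following property.
\begin{itemize}
\item[$(*)$] If $\gamma$ preserves each block and is even on each block, then
$G_k^\gamma$ is the network of a diagram in $X$.
\end{itemize}
Pass to a subsequence along which the cardinality of each block is constant or
tends to infinity. Break the blocks of constant cardinality into singletons. This
preserves $(*)$. The blocks are now indexed by a finite set $J$ independent of
$k$, and each of them is either always a singleton or has cardinality tending to
infinity.

If edge $i$ of $G_k$ is in block $j$, give $s_i$ the color $j^+$ and $t_i$ the
color $j^-$. Give all loose ports one further color. Pass to a subsequence along
which the number of occurrences of each star is constant or tends to infinity.
Let $T$ be the template with these colors in which the only compatible pairs are
$\{j^+,j^-\}$ for $j\in J$, and the quota of each star is the limit of its number
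of occurrences. Then $T$ accepts every $G_k$ in the subsequence. We will show that
$T$ is sound, which is a contradiction once $k$ exceeds the size of $T$.

Let $H$ be a finite network with a coloring accepted by $T$. For all large $k$ in
the subsequence, every star occurs at least as often in $G_k$ as in $H$. So we can
identify the nodes of $H$ with distinct nodes of $G_k$ bearing the same stars.
Each edge of $H$ then joins a port $s_i$ to a port $t_{i'}$, where $i$ and $i'$
are in the same block. The map $i\mapsto i'$ is a partial injection which
preserves blocks.

On a singleton block this map extends to the identity. If $k$ is large, every
other block has at least two points outside the domain of the map, so on that
block the map extends to an even permutation. Let $\gamma$ be the resulting
permutation of all the edges. Then $H$ is a piece of $G_k^\gamma$, and $(*)$ shows
that $T$ is sound.
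\end{proof}

\section{Consequences of the criterion}\label{sec:consequences}

\subsection{Constraints on each component}

Call a template \emph{plain} if all its quotas are $0$ or $\infty$. For a node
type with two ports, a \emph{chain} is a sequence of nodes of that type in which
port $2$ of each node is matched with port $1$ of the next. A \emph{ring} is a
nonempty chain closed up in the same way. A network $H$ \emph{covers} a network
$G$ if there is a type-preserving map from the nodes of $H$ to the nodes of $G$
which takes edges to edges, respecting port numbers, and loose ports to loose
ports.

\begin{lemma}\label{lem:plain}
Let $\cP$ be a nonempty checkable class which is closed under disjoint unions.
Then $\cP$ is the class of finite networks accepted by one plain template.
Consequently,
\begin{enumerate}
\item every finite cover of a member of $\cP$ is in $\cP$, and
\item if $\cP$ contains arbitrarily long chains, then it contains a ring.
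\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_k$ define $\cP$, and let $T_j'$ be $T_j$ with its finite quotas
lowered to $0$. If $G\in\cP$, some $T_j$ accepts a disjoint union of more copies
of $G$ than the sum of its finite quotas. One of the copies uses no star with a
finite quota, so $T_j'$ accepts $G$.

Let $T$ be the plain template formed by putting the $T_j'$ side by side on
disjoint sets of colors, with no further stars allowed and no further compatible
pairs. It accepts every member of $\cP$. If it accepts a finite network, then each
component is accepted by some $T'_j$ and so is in $\cP$. Hence the network is in
$\cP$.

For (1), pull back an accepting coloring to the cover. For (2), observe that in
a long accepted chain, two nodes have the same color on port $1$. The nodes from
the first of these up to the predecessor of the second close up into an accepted
ring.
\end{proof}

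\subsection{Words on wires}

Let $L$ be a language over a finite alphabet. Take a start type and an end type,
with one port each, and a two-port type for each letter. A \emph{word path} is a
component which runs from a start node to an end node through letter nodes,
entering each by port $1$. Let $\cP_L$ be the class of finite networks in which
every word path spells a word of $L$.

\begin{cor}
The shift $X_{\cP_L}$ is sofic if and only if $L$ is regular.
\end{cor}

\begin{proof}
If the shift is sofic, then $\cP_L$ is accepted by a plain template. On word
paths, such a template is a nondeterministic finite automaton for $L$.

Conversely, take a deterministic automaton for $L$, and add an accepting state
$*$ which is fixed by every letter. Call the port of a start node and port $2$ of
a letter node \emph{outgoing}, and call the other ports \emph{incoming}. Color
each port by its direction and a state. A start node must show the initial state,
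a letter node must show a transition, and an end node must show an accepting
state. An outgoing port is compatible with an incoming port showing the same
state, and with every outgoing port. Two incoming ports are compatible if both
show $*$.

An accepting coloring shows an accepting run on every word path. Given a member
of $\cP_L$, we run the automaton forward from each start node for as long as
outgoing ports are matched with incoming ones, and write $*$ everywhere else.
This coloring is accepted.
\end{proof}

\subsection{Topological properties of clusters}\label{sec:clusters}

Let $d\geq3$. To pass from diagrams to binary configurations we use substitutions
$\theta$ which replace each cell of a diagram by a binary pattern on a cube of
fixed side $\ell$. If $Y\subseteq\{0,1\}^{\Z^d}$ is sofic, then so is the shift of
diagrams $\theta^{-1}(Y)$. Indeed, given tiles for $Y$, we may take as new tiles
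the tiled cubes of side $\ell$, each paired with a letter whose pattern it
displays.

Let $\cG$ be a class of finite connected multigraphs which is closed under
homeomorphism. Let $Y_\cG\subseteq\{0,1\}^{\Z^d}$ be the shift in which every
finite cluster, viewed as an induced subgraph of $\Z^d$, is in $\cG$. Take one
node type of each degree from $0$ to $2d$. Let $\cP_\cG$ be the class of finite
networks in which every component without loose ports is in $\cG$.

\begin{cor}\label{cor:clusters}
For $d\geq3$, the shift $Y_\cG$ is sofic if and only if $\cP_\cG$ is the class
accepted by a plain template.
\end{cor}

\begin{proof}
Let $\theta$ replace each nonblank cell by the cube of side $3$ which has $1$s at
its center and at the centers of the used faces, and replace each blank cell by
$0$s. A finite component of $\net(x)$ without loose ports becomes a cluster
homeomorphic to it, and a component with a loose port becomes an infinite cluster.
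So $\theta^{-1}(Y_\cG)$ contains all drawings of members of $\cP_\cG$, and all
pieces of its networks are in $\cP_\cG$. If $Y_\cG$ is sofic, then $\cP_\cG$ is
checkable by Proposition~\ref{prop:main}, and Lemma~\ref{lem:plain} applies.

For the converse, turn each $1$ of a configuration into a node, with one port for
each neighboring $1$, numbered in a fixed order. This is a block map, and $Y_\cG$
is the preimage of $X_{\cP_\cG}$ under it. Now use Proposition~\ref{prop:easy}.
\end{proof}

For example, let $d\geq 3$. The shift in which all finite clusters are trees is
not sofic, by part (2) of Lemma~\ref{lem:plain}. The shift in which all finite
clusters are planar graphs is not sofic, by part (1), because $K_{3,3}$ covers the
graph with two vertices joined by three edges.

\section{Seas of polyominoes}\label{sec:poly}

We now prove Theorem~\ref{thm:2}. Write $Y_S$ for the $S$-polyomino shift on
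$\Z^d$.

\subsection{The sizes must be eventually periodic}

\begin{lemma}\label{lem:periodic}
If $d\geq2$ and $Y_S$ is sofic, then $S$ is eventually periodic.
\end{lemma}

\begin{proof}
Consider a box of length $m$ in the first direction, with its other sides of
length $O(m)$, containing $n=m^{d-1}$ parallel \emph{lanes} separated by $0$s. A
lane consists of a bar of $m$ $1$s along the whole length of the box, together
with an adjacent row in which the first $j$ cells are $1$s and the rest are $0$s.
Here $0\leq j<m$ is chosen separately for each lane. Order these $m^n$ patterns
lexicographically by their values of $j$. The box has $O(n)$ exterior faces, so
for large $m$, Lemma~\ref{lem:exchange} gives an exchangeable pattern $u$. Any
larger pattern adds some number $\delta\in\{1,\dots,m-1\}$ of cells to some lane,
namely the first lane in which it differs from $u$.

Let $L=nm\cdot m!$, and let $s\in S$ with $s\geq2mL$. Place $L$ copies of $u$ end
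to end on a background of $0$s. The lanes join into $n$ clusters, each of size at
most $2mL$. Lengthen each bar until its cluster has size exactly $s$. The result is
in $Y_S$.

Each of the $L$ copies has a replacement, to which we attach a lane and an
increment $\delta$ as above. At least $m!$ of them have the same lane and the same
$\delta$. Carrying out $m!/\delta$ of these replacements gives an element of $Y_S$
with a cluster of size $s+m!$. Thus $s\in S$ implies $s+m!\in S$ whenever
$s\geq2mL$. Each residue class modulo $m!$ is therefore eventually inside $S$ or
eventually outside it.
\end{proof}

The same box shows that the shift in which no two finite clusters have the same
size is not sofic for any $d\geq2$. Suppose it were, and take one copy of an
exchangeable pattern. Lengthen the bars so that lane $i$ has size $m(i+2)$, for
$1\leq i\leq n$. Elsewhere, place one segment of size $m(i+2)+\delta$ for each $i$
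and each $0<\delta<m$. All these sizes are distinct, but the replacement makes two
of them equal.

From now on $S$ is eventually periodic. Fix $p$, $s_0$ and $R\subseteq\Z/p\Z$ such
that, for $s\geq s_0$, we have $s\in S$ if and only if $s\bmod p\in R$. Call a
cluster \emph{large} if it has at least $s_0$ cells. Whether a cell is in a large
cluster can be seen in a bounded neighborhood, and the small clusters with sizes
outside $S$ are excluded by finitely many forbidden patterns. So we only need to
control the large clusters.

We will use flows with values in $\Z/q\Z$. Suppose each vertex of a connected,
locally finite graph has a \emph{charge} in $\Z/q\Z$. If the graph is finite, a flow
whose net outflow at each vertex is its charge exists if and only if the total
charge is $0$. If the graph is infinite, such a flow always exists: any finite set
of vertices can be drained along paths to a vertex outside the set, and we take a
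limit.

\subsection{Three or more dimensions}

Let $d\geq3$. Suppose first that $S$ differs by a finite set from
$p_1\Nat\cup\dots\cup p_k\Nat$, where $k\geq 1$, and take $s_0$ beyond the
differences. Have each large cluster carry a label $i\leq k$, constant on the
cluster, and a $\Z/p_i\Z$ flow with outflow $1$ at each cell. These are local
conditions, and they can be met exactly when every finite large cluster has its
size in $S$. So $Y_S$ is sofic.

Now suppose that $Y_S$ is sofic. Take a single node type with two ports. Let $\cP$
be the class of finite networks in which the number of nodes of each component
without loose ports is in $R$ modulo $p$. Fix a large odd $\ell\geq s_0$. Let
$\theta$ replace a blank cell by $0$s, and replace any other cell by a connected
set of $1$s in the cube of side $\ell$. This set consists of the straight arms from
the center to the centers of the two used faces, together with fewer than $p$
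further cells, none in the outer layer of the cube. We choose the further cells so
that the total is $0$ modulo $p$ for a strand and $1$ modulo $p$ for a node.

A cycle with $k$ nodes becomes a large cluster whose size is $k$ modulo $p$, and a
component with a loose port becomes an infinite cluster. Thus $\theta^{-1}(Y_S)$
contains all drawings of members of $\cP$, and all pieces of its networks are in
$\cP$. By Proposition~\ref{prop:main}, $\cP$ is checkable.

We apply Lemma~\ref{lem:plain}. Since $\cP$ contains all chains, it contains a
ring, so $R$ is nonempty. Since a ring with $jk$ nodes covers a ring with $k$
nodes, $R$ is closed under multiplication by positive integers. Hence $R$ is a
nonempty union of subgroups of $\Z/p\Z$, and $S$ differs by a finite set from
$\bigcup_{r\in R}\gcd(r,p)\Nat$. This proves part (2) of Theorem~\ref{thm:2}.

\subsection{The plane}

Let $d=2$. We must show that $Y_S$ is sofic for every choice of $R$. A flow can
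check that a size is $r$ modulo $p$, provided that it is given a sink of total
strength $r$ in each finite cluster. We obtain the sink from the turning of the
outer boundary of the cluster. To identify outer boundaries we use a pair of
interlocking forests, a device which Reinhardt \cite{reinhardt} used to recognize
connected pictures.

First we refine the picture so that boundaries are simple curves. Given
$x\in\{0,1\}^{\Z^2}$, color a point of the lattice $\Lambda=(\frac12\Z)^2$ black
if all the points of $\Z^2$ nearest to it are $1$s, and white otherwise. A
\emph{region} is a nearest-neighbor connected component of one color in $\Lambda$.
The black regions correspond to the clusters of $x$.

A smallest square of $\Lambda$ has at its corners one integer point, two midpoints
of edges of $\Z^2$, and one center of a square of $\Z^2$. If the center is black,
then all four are black. If both midpoints are black, then so is the integer point.
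So no such square is colored like a checkerboard. Therefore the edges of the dual
lattice $\Lambda^*$ which separate black from white form disjoint simple
\emph{curves}, each closed or bi-infinite. Direct them with black on the left.

Each curve borders one black region and one white region. Each finite region is
surrounded by exactly one of the curves bordering it, its \emph{outer curve}, and
each closed curve is the outer curve of the region just inside it. In particular, a
finite black region borders exactly one counterclockwise curve, and an infinite
black region borders no closed counterclockwise curve.

We decorate $x$ with three layers, all governed by local rules.
\begin{enumerate}
\item Each point of $\Lambda$ and of $\Lambda^*$ has an arrow to one of its four
neighbors in the same lattice. No two points have arrows to each other, and no two
arrows cross.
\item Each curve has a sign, constant along it. Arrows of $\Lambda$ may cross a
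positive curve only from black to white, and a negative curve only from white to
black.
\item The region of each large cluster has a constant label in $R\cup\{\infty\}$.
A region labeled $\infty$ borders no positive curve. A region labeled $r\in R$
carries a $\Z/4p\Z$ flow whose outflow at each point $v$ is
$$4\cdot\mathbf{1}_{\Z^2}(v)-r\,\tau(v).$$
Here $r$ is represented in $\{0,\dots,p-1\}$. The number $\tau(v)$ is a sum over the
edges of positive curves which have $v$ immediately on their left. An edge
contributes $1$, $0$ or $-1$ according as its curve next turns left, goes straight
or turns right.
\end{enumerate}

Suppose $x$ has such a decoration. We claim that the arrows contain no cycle. If
they do, take a cycle, in either lattice, which encloses the least area. It encloses
a point of the other lattice. The path of arrows from that point cannot cross the
cycle, so it runs into a cycle strictly inside, a contradiction.

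It follows that the path of arrows from a point inside a closed curve must cross
that curve outward. So a closed curve is positive if it is counterclockwise and
negative if it is clockwise. Let $C$ be a finite large cluster. Its region borders
exactly one positive curve, so its label is some $r\in R$. The turns of that curve
sum to $4$. The total charge of the region is then $4|C|-4r$, which must vanish
modulo $4p$. Hence $|C|\in S$.

Conversely, let $x\in Y_S$. Make the closed counterclockwise curves positive and all
other curves negative. Label the infinite clusters $\infty$, and label each finite
large cluster by its size modulo $p$. The same calculation shows that the required
flows exist.

It remains to choose the arrows. In each finite region, choose one arrow leading out
across the outer curve, and direct a spanning tree of the region toward it. In each
infinite region, direct an infinite simple path outward, and let every other point
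have an arrow to a neighbor in the region which is closer to that path. These arrows
obey rule (2). They cross only closed curves, and only outward, so a cycle would have
to stay in one region, where there is none.

The arrows of $\Lambda$ thus form a forest. Consider the graph made of the edges of
$\Lambda^*$ which they do not cross. A finite component of this graph would be
surrounded by a cycle of the forest, so all its components are infinite. We put
arrows on each of them as we did for an infinite region. This completes the
decoration.

So $Y_S$ is the image of an SFT. With Lemma~\ref{lem:periodic}, this proves part (1)
of Theorem~\ref{thm:2}.

\end{document}
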